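# Minimal hyperspheres in curvature at most one: rigidity in even dimensions, collapse in odd dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazet and Rosenberg classified the complete 3-manifolds with $0\le K\le1$ that contain an embedded minimal sphere of the least possible area, $4\pi$. They asked whether the volume bound and the rigidity persist in higher dimensions. We prove a version of their theorem in all dimensions, which covers every positively curved manifold of even dimension. We also show that both questions have a negative answer in every odd dimension at least five: Berger spheres with $0<K\le1$ contain embedded minimal hyperspheres of arbitrarily small volume.

## 1. Introduction

Write $K$ for sectional curvature, $\mathbb S^n$ for the unit sphere, and $|\cdot|$ for volume. A *hypersphere* is a hypersurface diffeomorphic to a standard sphere.

### Known results

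Mazet and Rosenberg [MR] proved that an embedded minimal sphere in a complete 3-manifold $M$ with $0\le K\le1$ has area at least $4\pi$. Equality forces $M$ to be $\mathbb S^3$ or a quotient of $\mathbb S^2\times\mathbb R$. For metrics with $0\le K\le 1$ on $S^{n+1}$ they asked two questions. Does every embedded minimal hypersphere have volume at least $|\mathbb S^n|$? Is the equality case rigid?

The volume bound is known for simply connected manifolds with $1/4\le K\le1$ (Hoffman–Spruck [HS]; see the introduction of [CS]). Cui and Sun [CS] proved it for locally conformally flat hyperspheres in 5-manifolds with $0\le K\le1$. The strongest ambient rigidity result I know is the following, which we will use.

**Mazet's theorem [Maz].** *Let $M^d$, $d\ge3$, be complete with $K\le1$. If $M$ contains an immersed minimal 2-sphere of area $4\pi$ and index at least $d-2$, then its universal cover is $\mathbb S^d$.*

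### New results

**Theorem A.** *Let $M^{n+1}$, $n\ge2$, be complete with $K\le1$ and $\mathrm{Ric}\ge0$. Let $\Sigma^n\to M$ be a minimal immersion of a closed connected manifold, with $M$ or $\Sigma$ simply connected. Assume one of the following:*

- *(a) $\Sigma$ is a 2-sphere;*
- *(b) $\dim M$ is even and $K>0$;*
- *(c) the universal cover $\widetilde M$ has injectivity radius at least $\pi$ at one point lying over $\Sigma$.*

*Then $|\Sigma|\ge|\mathbb S^n|$. If equality holds, then $\widetilde M$ is $\mathbb S^{n+1}$ or $\mathbb S^n\times\mathbb R$, and $\Sigma$ lifts to an equator or a slice. In the first case, $M=\mathbb S^{n+1}$ if $\Sigma$ is embedded.*

Case (a) recovers the theorem of [MR]. In cases (b) and (c) the inequality follows from classical tools, and the new point is the rigidity, which needs no index assumption.

The main result is that an extra hypothesis such as (c) is necessary in odd dimensions. Let $g_\varepsilon$ be the Berger metric on $S^{2m+1}$, obtained from the unit metric by multiplying the lengths of the Hopf fibres by $\varepsilon\in(0,1]$. Its sectional curvatures lie in $[\varepsilon^2,4-3\varepsilon^2]$.

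**Theorem B.** *Let $n=2m\ge4$. For all sufficiently small $\varepsilon$, the Berger sphere $(S^{n+1},g_\varepsilon)$ contains a smooth embedded minimal hypersphere of volume at most $\frac\pi2\varepsilon|\mathbb S^n|$.*

*Consequently, for every $v>0$, some metric $\lambda g_\varepsilon$ with $\lambda\ge4$ satisfies $0<K\le1$ and contains an embedded minimal hypersphere of volume exactly $v$.*

Taking $v<|\mathbb S^n|$ and $v=|\mathbb S^n|$ answers both questions of [MR] in the negative. The two theorems settle the positively curved case in every dimension.

**Corollary.** *Let $d\ge3$. The following statement holds if and only if $d=3$ or $d$ is even: every embedded minimal hypersphere in a complete $M^d$ with $0<K\le1$ has volume at least $|\mathbb S^{d-1}|$, with equality only if $M=\mathbb S^d$.*

In (b), $K>0$ cannot be weakened to $K\ge0$, as $(S^n,4g_\varepsilon)\times\mathbb R$ shows for odd $n$. One case of the original questions is not decided here. It concerns metrics on even-dimensional spheres that have zero-curvature planes and injectivity radius less than $\pi$, if such metrics exist.

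The proof of Theorem B combines minimization and reflection, as in Lawson [La], with the instability of the Clifford cone, which Hsiang [Hs] exploited in round spheres. For recent constructions in round spheres, where volumes cannot be small, see [WWZ] and [SB].

## 2. Proof of Theorem A

The first lemma is a form of the usual monotonicity argument.

**Lemma 1.** *Let $M^{n+1}$ be complete with $K\le1$. Let $\Sigma$ be a closed connected immersed minimal hypersurface through a point $p$ with $\operatorname{inj}(p)\ge\pi$. Then $|\Sigma|\ge|\mathbb S^n|$. If equality holds, $\Sigma$ is totally geodesic and isometric to $\mathbb S^n$.*

*Proof.* Put $\varrho=\operatorname{dist}(p,\cdot)$ and, for $0<t<\pi$,
$$\psi(t)=\sin^{1-n}t\int_t^\pi\sin^{n-1}s\,ds,\qquad w(t)=1+n\psi(t)\cot t.$$
Then $w>0$. Indeed, for $t>\pi/2$,
$$n|\cos t|\int_t^\pi\sin^{n-1}s\,ds<n\int_t^\pi|\cos s|\sin^{n-1}s\,ds=\sin^nt.$$
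Hessian comparison gives $\nabla^2\varrho\ge\cot\varrho\,(g-d\varrho^2)$ on $\{0<\varrho<\pi\}$. Since $\psi'=-1-(n-1)\psi\cot t$,
$$\operatorname{div}_\Sigma(-\psi(\varrho)\nabla\varrho)\le1-w(\varrho)|\nabla^\perp\varrho|^2.$$

Integrate over $\Sigma\cap\{a<\varrho<b\}$. As $a\to0$, the inner boundary term tends to $k|\mathbb S^n|$, where $k$ is the number of preimages of $p$. Since $\psi(b)=O(\pi-b)$, the coarea formula shows that the outer term tends to zero along a sequence $b\to\pi$. Hence $|\Sigma|\ge k|\mathbb S^n|$.

If $|\Sigma|=|\mathbb S^n|$, then $k=1$ and $\Sigma\cap\{\varrho\ge\pi\}$ has measure zero. Moreover, on $\{0<\varrho<\pi\}$, the field $\nabla\varrho$ is tangent to $\Sigma$ and the Hessian inequality is an equality on $T\Sigma$. In polar coordinates, the metric of $\Sigma$ on this dense set is therefore $d\varrho^2+\sin^2\varrho\,g_{\mathbb S^{n-1}}$. So $\Sigma$ has curvature one and, by its volume, is $\mathbb S^n$. The Gauss equation gives $n(n-1)\le n(n-1)-|A|^2$, so the second fundamental form $A$ vanishes. ∎

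The next lemma replaces the Gauss–Bonnet formula used in [MR]. For a metric $g$, let $D$ be its curvature tensor minus the tensor of constant curvature one. Thus $\operatorname{scal}D=\operatorname{Scal}_g-n(n-1)$.

**Lemma 2.** *For all $g$ in a $C^\infty$ neighbourhood of the unit metric $g_0$ on $S^n$, $n\ge2$,*
$$2(n-1)\big(|\mathbb S^n|-|S^n|_g\big)\le\int\big(\operatorname{scal}D+C|D|^2\big)\,dv_g .$$

*Proof.* On $TS^n\oplus\mathbb R$ consider the metric connection
$$\widehat\nabla_X(V,a)=(\nabla_XV+aX,\ Xa-g(X,V)).$$
Its curvature is $D$. For $g=g_0$ it is trivialized by $(V,a)\mapsto V+ax\in\mathbb R^{n+1}$. So, in a nearby orthonormal frame, $\widehat\nabla=d+\beta$ with $\beta$ small in $C^{2,\alpha}$.

We pass to a Coulomb gauge, as in [Uh]. The equation $d^*(e^{-\xi}de^\xi+e^{-\xi}\beta e^\xi)=0$ has a small solution $\xi:S^n\to\mathfrak{so}(n+1)$ of mean zero, by the implicit function theorem, since its linearization is the Laplacian. Thus we may assume $d^*\beta=0$. There are no nonzero harmonic 1-forms on $S^n$, so
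$$\|\beta\|_{W^{1,2}}\le C\|d\beta\|_2\le C\|D\|_2+C\|\beta\|_\infty\|\beta\|_2 .$$
Hence $\|\beta\|_{W^{1,2}}\le C\|D\|_2$.

In this frame the section $(0,1)$ is a map $f:S^n\to\mathbb S^n$. It is $C^3$-close to the identity, so it is a diffeomorphism. Since $\widehat\nabla_X(0,1)=(X,0)$, we have $g=|df+\beta f|^2$. Therefore $k=f_*g-g_0$ is $C^1$-small and $\|k\|_{W^{1,2}}\le C\|D\|_2$.

The functional
$$\mathcal E(g)=\int\big(\operatorname{Scal}_g-(n-1)(n-2)\big)dv_g=\int\operatorname{scal}D\,dv_g+2(n-1)|S^n|_g$$
is diffeomorphism invariant and is critical at $g_0$. After an integration by parts, its integrand is a smooth function of the metric and its first derivatives. Taylor's formula gives $|\mathcal E(g)-\mathcal E(g_0)|\le C\|k\|_{W^{1,2}}^2$, which proves the lemma. ∎

**Proposition 3.** *Let $M^{n+1}$, $n\ge2$, be complete with $K\le1$ and $\mathrm{Ric}\ge0$. If there is a totally geodesic isometric immersion $\mathbb S^n\to M$, then $\widetilde M$ is $\mathbb S^{n+1}$ or $\mathbb S^n\times\mathbb R$, and the immersion lifts to an equator or a slice.*

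*Proof.* Let $\nu$ be a unit normal and $\Phi(p,t)=\exp_p(t\nu)$. For small $t\ge0$ write $\Phi^*g=dt^2+g_t$. Define the shape operator by $g_t'=-2g_t(A\cdot,\cdot)$, and put $H=\operatorname{tr}A$ and $a(t)=|\mathbb S^n|-|S^n|_{g_t}$. Then
$$H'=|A|^2+\mathrm{Ric}(\partial_t,\partial_t)\ge0,\qquad H\ge0,\qquad a'=\int H. \tag{1}$$

By the Gauss equation, the tensor $D$ of $g_t$ equals $\bar D+O(|A|^2)$, where $\bar D$ is the tangential part of the corresponding ambient tensor. Also $\operatorname{scal}D=\operatorname{scal}\bar D+H^2-|A|^2$.

The tensor $\bar D$ has nonpositive sectional curvatures, so $|\bar D|\le-C\operatorname{scal}\bar D$. It vanishes at $t=0$. For small $t$, the term $\operatorname{scal}\bar D$ in Lemma 2 therefore absorbs $C|\bar D|^2$. On some interval $[0,t_0]$ we obtain
$$2(n-1)a(t)\le\int\big(H^2-|A|^2+C|A|^4\big)\le\int H^2. \tag{2}$$

Let $\mathcal R=R(\cdot,\nu)\nu$ at $t=0$, and let $\kappa=\operatorname{tr}\mathcal R\in[0,n]$. Then $A=t\mathcal R+O(t^2)$. The terms of order $t^2$ in (2) give
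$$(n-1)\int\kappa\le\int(\kappa^2-|\mathcal R|^2)\le\frac{n-1}n\int\kappa^2 .$$
So $\kappa(n-\kappa)\equiv0$, and by connectedness $\kappa\equiv n$ or $\kappa\equiv0$.

Suppose $\kappa\equiv n$, so that $\mathcal R=\mathrm{Id}$. A great 2-sphere in $\mathbb S^n$ is totally geodesic in $M$ and has an $(n-1)$-dimensional space of parallel normal fields $X$. On this space the second variation is $-2\int|X|^2$, since the mixed curvature terms vanish by the Codazzi equation. Mazet's theorem gives $\widetilde M=\mathbb S^{n+1}$.

Suppose $\kappa\equiv0$. The functions $H(\cdot,t)$ are bounded in $C^{3n}$. By (2) and the Gagliardo–Nirenberg inequality,
$$a\le C\|H\|_2^2\le C\|H\|_1^{7/4}\|H\|_{C^{3n}}^{1/4}\le C(a')^{7/4}.$$
If the nondecreasing function $a$ is not identically zero on $[0,t_0]$, let $t_1$ be its last zero. Integration gives $a(t)\ge c(t-t_1)^{7/3}$ for $t>t_1$, with $c>0$. But $a$, $a'$ and $a''$ vanish at $t_1$; when $t_1=0$ this uses $\kappa\equiv0$. So $a=O((t-t_1)^3)$, a contradiction.

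Thus $a\equiv0$, and (1) shows that $\Phi^*g$ is a product on $[0,t_0]$. At a finite endpoint of a product interval we again have a totally geodesic unit sphere with $\kappa\equiv0$, so the interval extends. The same holds for $t\le0$. Hence $\Phi:\mathbb S^n\times\mathbb R\to M$ is a local isometry, and therefore a covering. ∎

*Proof of Theorem A.* Lift $\Sigma$ to $\widetilde M$. In case (a), the Gauss–Bonnet formula gives $4\pi\le\int(1-\frac12|A|^2)$. If $|\Sigma|=4\pi$, then $\Sigma$ is a totally geodesic unit sphere. In case (c), Lemma 1 applies.

In case (b), $\widetilde M$ is compact. Otherwise it would carry a smooth strictly convex function [GW], which would be strictly subharmonic on the closed manifold $\Sigma$. By Klingenberg's theorem [Kl], a compact simply connected even-dimensional manifold with $0<K\le1$ has injectivity radius at least $\pi$. So (c) holds.

In all cases Proposition 3 gives the rigidity. Finally, any two equators of $\mathbb S^{n+1}$ meet. So in the spherical case, a nontrivial deck transformation would prevent $\Sigma$ from being embedded. ∎

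## 3. An obstacle problem in Berger spheres

From now on $n=2m\ge4$ and $M=S^{n+1}\subset\mathbb C^{m+1}$, with coordinates $z_0,\dots,z_m$. Put
$$y=\operatorname{Im}z_0,\quad r_i=|z_i|,\quad q=r_2-r_1,\quad h=r_2^2-r_1^2,\quad r^2=r_1^2+r_2^2,$$
$$\Gamma=\{y=q=0\},\qquad Y=\{r=0\},\qquad Z=Y\cap\Gamma .$$
The torus $G$ rotating $z_1,\dots,z_m$ acts by isometries of $g_\varepsilon$. So do complex conjugation, the exchange of $z_1$ and $z_2$, and their composition
$$\sigma(z)=(\bar z_0,\bar z_2,\bar z_1,\bar z_3,\dots,\bar z_m).$$
The map $\sigma$ reverses the signs of $y$ and $q$. Every point of $\Gamma$ is fixed by an element of $G\sigma$.

We call $\{y=0\}$ and $\{q=0\}\setminus Y$ the *walls*. Both are minimal, because each point of a wall is fixed by an isometry that preserves that wall and exchanges its sides. Such an isometry is conjugation, respectively the exchange, composed with an element of $G$.

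The set $\{q=0\}$ is the link of the product of $\mathbb C^{m-1}$ with the Clifford cone in $\mathbb C^2$, which has density $\pi/2$. It is a union of Hopf fibres, so
$$|\{q=0\}|_{g_\varepsilon}=\tfrac\pi2\,\varepsilon\,|\mathbb S^n|. \tag{3}$$
It is singular along $Y$. We will replace it by a smooth minimal sphere of no greater volume.

### Constrained minimizers

We use sets of locally finite perimeter, modulo null sets [Gi, Mag]. We write $P$ for perimeter, $\partial E$ for the support of the perimeter measure, and $\nu$ for the outer normal. We call $E$ *stationary* if its boundary varifold is stationary.

Call $E$ *admissible* if
$$\{y>0>q\}\subset E,\qquad E\cap\{y<0<q\}=\emptyset .$$
Then $\Gamma\subset\partial E\subset\{yq\ge0\}$. A *constrained minimizer* is an admissible set that minimizes perimeter among its admissible compactly supported modifications. We use the same terms for the limiting pairs $(y,q)$ that appear below. We need two standard facts.

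**(F1)** Comparison with the admissible set $\{q<0\}$ shows that a constrained minimizer satisfies
$$P(E;B)\le|\partial B|+P(\{q<0\};B)$$
for smooth bounded domains $B$. This supplies all the upper mass bounds used below.

**(F2)** Suppose metrics $g_j$ converge smoothly on compact sets, and $E_j$ are stationary constrained minimizers for $g_j$, with fixed constraints. Then a subsequence converges to a stationary constrained minimizer $E$, both in $L^1_{\rm loc}$ and as boundary varifolds.

The usual proof [Mag, Theorem 21.14] applies, because gluing two admissible sets along the boundary of a domain gives an admissible set. It gives convergence of perimeters, and Reshetnyak's theorem then gives varifold convergence. By monotonicity, $\partial E_j\to\partial E$ locally in the Hausdorff sense. By Allard's theorem [Al], the convergence is smooth near regular points of $\partial E$.

**Lemma 4.** *If the walls are minimal, a constrained minimizer minimizes perimeter without constraint near each point outside $\Gamma\cup Y$.*

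*Proof.* Only points on a wall need an argument. After taking complements if necessary, the constraint near such a point is $E\supset O$, where $\partial O$ is smooth and minimal. In a small ball $B$, the set $O$ minimizes perimeter. If $F\triangle E\Subset B$, then $P(F\cap O;B)\ge P(O;B)$. The inequality
$$P(F\cup O;B)+P(F\cap O;B)\le P(F;B)+P(O;B) \tag{4}$$
now gives $P(E;B)\le P(F\cup O;B)\le P(F;B)$. ∎

**Lemma 5.** *For each $\varepsilon$ there is a $G$-invariant stationary constrained minimizer $E_\varepsilon$ in $(M,g_\varepsilon)$ with $P(E_\varepsilon)\le\frac\pi2\varepsilon|\mathbb S^n|$.*

*Proof.* Admissible sets of least perimeter exist, and they satisfy the bound by (3). By (4), they are closed under union and intersection. Maximizing and minimizing volume among them gives a largest one $E^+$ and a smallest one $E^-$. Both are $G$-invariant, and $\sigma(M\setminus E^+)=E^-$. Put
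$$E=(E^+\cap\{y>0\})\cup(E^-\cap\{y<0\}),$$
and define $E'$ by exchanging $E^+$ and $E^-$.

Every point outside $\Gamma$ has a neighbourhood meeting at most one of $\{y>0,q>0\}$ and $\{y<0,q<0\}$. On it, the unordered pairs $\{E,E'\}$ and $\{E^+,E^-\}$ coincide. As $\mathcal H^n(\Gamma)=0$, we get $P(E)+P(E')=P(E^+)+P(E^-)$. So $E$ is a minimizer. It is $G$-invariant and $\sigma(E)=M\setminus E$. Hence its boundary varifold $V$ is invariant under the compact group $G\cup G\sigma$.

We show that $\delta V(X)=0$ for every smooth field $X$ supported away from $Y$. By averaging, we may assume that $X$ is invariant under $G\cup G\sigma$. Each point of $\Gamma$ is fixed by an element of this group that reverses the signs of $y$ and $h$. So $Xy=Xh=0$ on $\Gamma$.

Let $\nabla^0$ be the round gradient and put
$$X'=(Xy)\nabla^0y+\frac{Xh}{4r^2}\nabla^0h .$$
In the round metric,
$$|\nabla^0y|^2=1-y^2,\qquad|\nabla^0h|^2=4r^2-4h^2,\qquad\langle\nabla^0y,\nabla^0h\rangle=-2yh.$$
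Thus $X-X'$ is tangent to both walls. Its flow preserves admissibility, so $\delta V(X-X')=0$.

By Lemma 4, $\delta V(X')=\delta V(\chi_\rho X')$, where $\chi_\rho$ is a standard cutoff equal to one near $\Gamma$ and supported in its $\rho$-neighbourhood. Since $X'$ vanishes on $\Gamma$, the derivatives of $\chi_\rho X'$ are uniformly bounded. Letting $\rho\to0$ gives $\delta V(X')=0$.

Finally, $\dim Y=n-3$. By (F1), the mass of $V$ in the $\rho$-neighbourhood of $Y$ is $O(\rho^3)$. A second cutoff argument shows that $V$ is stationary on all of $M$. ∎

Put $\Sigma_\varepsilon=\partial E_\varepsilon$. It remains to show that $\Sigma_\varepsilon$ is a smooth sphere for small $\varepsilon$. We will use the field
$$Q=\tfrac12\nabla^0h .$$
Since $h$ is constant on Hopf fibres, $Q$ is also the $g_\varepsilon$-gradient of $h/2$. Its flow is $z\mapsto(z_0,e^{-t}z_1,e^tz_2,z_3,\dots)$ followed by normalization.

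## 4. Blow-up at the scale of the fibres

Take $\varepsilon_j\to0$ and $p_j\in\Sigma_{\varepsilon_j}$. We pass to subsequences freely. We construct charts in which the constraints do not depend on $j$.

Choose $k$ with $|z_k(p_j)|\ge(m+1)^{-1/2}$. Use the affine coordinates $\zeta_i=z_i/z_k$, $i\ne k$, on $\mathbb{CP}^m$. Then
$$\varepsilon^{-2}g_\varepsilon=\Big(d\arg z_k+\frac{\operatorname{Im}\sum\bar\zeta_i\,d\zeta_i}{1+|\zeta|^2}\Big)^2+\varepsilon^{-2}g_{FS}.$$
Obtain $o_j$ from $\zeta(p_j)$ by setting $\zeta_0=0$ if $|z_0(p_j)|/\varepsilon_j$ is bounded, and setting $\zeta_1=\zeta_2=0$ if $r(p_j)/\varepsilon_j$ is bounded. Put $x=(\zeta-o_j)/\varepsilon_j$. Choose the fibre coordinate $s$ as follows.

- If $|z_0(p_j)|/\varepsilon_j$ is bounded, let $s=\arg z_k$. Then $y$ has the sign of $\operatorname{Im}(e^{is}x_0)$.
- If $|z_0(p_j)|/\varepsilon_j\to\infty$, let $s=\arg z_0$. Then $y$ has the sign of $\sin s$, and $ds-d\arg z_k\to0$ smoothly for bounded $x$.

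In the coordinates $(s,x)$ the points $p_j$ converge. The metrics $\varepsilon_j^{-2}g_{\varepsilon_j}$ converge smoothly on compact sets to a flat product
$$N=(\mathbb R/2\pi\mathbb Z)\times\mathbb C^m .$$
On $N$ we write $y$ for $\operatorname{Im}(e^{is}x_0)$ or $\sin s$, respectively. In both cases $0$ is a regular value of $y$, and $\{y=0\}$ is minimal. There are three possibilities for $q$.

**Type I: $|q(p_j)|/\varepsilon_j\to\infty$.** On each compact set, $q$ eventually has constant sign.

**Type II: $q(p_j)/\varepsilon_j$ is bounded and $r(p_j)/\varepsilon_j\to\infty$.** The $l$-th derivatives of $q/\varepsilon_j$ in $x$ are $O((\varepsilon_j/r)^{l-1})$, and $|\nabla^0q|^2=2-q^2$. So $q/\varepsilon_j$ converges smoothly to a nonconstant affine function $t(x)$. When $y=\operatorname{Im}(e^{is}x_0)$, the function $q$ is even in $x_0$, so $t$ is independent of $x_0$.

Choose a constant vector $e$ with $dt(e)=1$, having no $x_0$-component in that case. Change coordinates by $x\mapsto x+(q/\varepsilon_j-t(x))e$. These changes converge to the identity, preserve the description of $y$, and make $q/\varepsilon_j=t$ exactly.

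**Type III: $r(p_j)/\varepsilon_j$ is bounded.** Then $k\ne1,2$, and $N=N'\times\mathbb C^2$ is an orthogonal product, with $y$ a function on $N'$. Multiply $(x_1,x_2)$ by a constant to make them standard coordinates on $\mathbb C^2$. Then $r_i/\varepsilon_j\to|x_i|$ for $i=1,2$, and $q$ has exactly the sign of $|x_2|-|x_1|$.

On $N$ we write $r_i=|x_i|$ and define $q,r,\Gamma,Y,Z$ as before. The sets $E_{\varepsilon_j}$ are invariant under the torus $T^2$ rotating $x_1$ and $x_2$. In these coordinates, for every $j$,
$$Q=r_2\partial_{r_2}-r_1\partial_{r_1}. \tag{5}$$

In each type, (F2) gives a stationary constrained minimizer $E\subset N$ whose boundary contains $\lim p_j$.

**Lemma 6.** *Type I does not occur. In type II, $E=\{t<0\}$.*

*Proof.* In type I, suppose $q>0$; for $q<0$ use the complement of $E$. Let $U_\rho=S^1\times B_\rho$ and $v(\rho)=|E\cap U_\rho|$. The set $E\setminus U_\rho$ is admissible, so $P(E;U_\rho)\le v'(\rho)$ for almost every $\rho$.

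The set $E$ misses half of almost every circle $S^1\times\{x\}$. Each nonempty slice of $E$ therefore has length at most $\pi$ and at least two boundary points. Hence
$$v\le\tfrac\pi2P(E;U_\rho)\le\tfrac\pi2v'.$$
Since $v$ is nondecreasing and grows at most polynomially, $v\equiv0$. This contradicts $\partial E\ne\emptyset$.

It follows that $|q|\le C\varepsilon$ on $\Sigma_\varepsilon$, with $C$ independent of $\varepsilon$. In type II, $\tau=\sup_{\partial E}t$ is therefore finite. Suppose $\tau>0$, and choose $a_i\in\partial E$ with $t(a_i)\to\tau$. By the explicit form of $y$, each $a_i$ lies within bounded distance of a ball of fixed radius that is centred on $\{t=\tau\}$ and contained in $\{y<0<t\}$. These balls miss $\partial E$.

Translate $a_i$ to a fixed point and take a limit of the boundary varifolds, using (F1). The limit is stationary. Its support lies on one side of a level set of $t$ and touches it. By the Solomon–White maximum principle [SW], the support contains this connected minimal hypersurface. But it misses a ball centred on that hypersurface, a contradiction.

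Thus $t\le0$ on $\partial E$. Symmetrically, $t\ge0$ on $\partial E$. Admissibility now gives $E=\{t<0\}$. ∎

**Lemma 7.** *There is $R\ge10$ such that, for small $\varepsilon$, every point of $\Sigma_\varepsilon\cap\{r\ge R\varepsilon\}$ is regular and satisfies*
$$|q|\le\varepsilon,\qquad\big|\nu-Q/|Q|\big|\le\tfrac1{10}.$$

*Proof.* Otherwise there are counterexamples $p_j$ with $\varepsilon_j\to0$ and $r(p_j)/\varepsilon_j\to\infty$. By Lemma 6 and (F2), the blow-ups converge smoothly to $\{t=0\}$. So $p_j$ is eventually regular, $q(p_j)/\varepsilon_j\to0$, and $\nu-\nabla q/|\nabla q|\to0$ at $p_j$. Moreover
$$2Q=(r_1+r_2)\nabla q+q\nabla(r_1+r_2)$$
and $q/r\to0$ at $p_j$. Hence $\nu-Q/|Q|\to0$ at $p_j$, a contradiction. ∎

## 5. The limits near $Y$

Let $E\subset N'\times\mathbb C^2$ be a limit of type III, and put $\Sigma=\partial E$. It is $T^2$-invariant.

**Lemma 8.** *We have $\Sigma\cap Y=Z$, and $\Sigma$ is regular at every point of $\Gamma$.*

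*Proof.* Near $p\in\Sigma\cap(Y\cup\Gamma)$ there are coordinates in which the constraints are conical. Use $x_1,x_2$ at points of $Y$, together with $y$ at points of $Z$, and use $y,q$ at points of $\Gamma\setminus Z$.

By (F2) and monotonicity, a blow-up $F$ of $E$ at $p$ is a stationary constrained minimizing cone with nonempty boundary. Let $\mu$ be its perimeter measure, and let $\top$ denote tangential projection. Let $\eta=\eta(|x|)$ be a nonincreasing cutoff equal to one near the origin. Since $F$ is a cone, $\nabla^\top\eta=\eta'x/|x|$.

*Case 1: $p\in Y$.* Here $F\subset\mathbb R^{n-3}\times\mathbb C^2$ is $T^2$-invariant. Put $r_{i,\delta}=(r_i^2+\delta^2)^{1/2}$. The rotation fields are tangent to $\partial F$ almost everywhere, so
$$\operatorname{div}^\top\nabla r_{i,\delta}=\frac1{r_{i,\delta}}+\frac{\delta^2|\nabla^\top r_i|^2}{r_{i,\delta}^3}\in\Big[\frac1{r_{i,\delta}},\frac2{r_{i,\delta}}\Big].$$
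Apply stationarity to $\chi\nabla r_{i,\delta}$ with $\chi\in C_c^\infty$. Taking $\chi\ge0$ shows that $1/r_i$ is locally $\mu$-integrable. Let $\delta\to0$ by dominated convergence, and subtract the identities for $i=2$ and $i=1$. This gives
$$\int\frac{\chi q}{r_1r_2}\,d\mu=\int\langle\nabla^\top\chi,\nabla q\rangle\,d\mu . \tag{6}$$

If $p\notin Z$, then $q$ does not change sign on $\partial F$. Taking $\chi=\eta$ in (6) gives
$$\int q\Big(\frac\eta{r_1r_2}-\frac{\eta'}{|x|}\Big)d\mu=0 .$$
So $q=0$ on $\partial F$, and $F=\{q<0\}$.

If $p\in Z$, then $y$ is now a linear function. Stationarity gives $\int\langle\nabla^\top(\eta q),\nabla y\rangle d\mu=0$. Subtract this from (6) with $\chi=\eta y$:
$$\int\frac{\eta\,yq}{r_1r_2}\,d\mu=\int\frac{\eta'}{|x|}\langle x,\,y\nabla q-q\nabla y\rangle\,d\mu=0 .$$
The last equality holds because $y$ and $q$ are homogeneous of degree one. Since $yq\ge0$ on $\partial F$, we get $\partial F\subset\{yq=0\}$. So $F$ is an admissible union of some of the four components of $\{yq\ne0\}$. Either $F=\{y>0\}$, or $F$ agrees with $\{q<0\}$ on one of the half-spaces $\{\pm y>0\}$.

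We claim that $F$ cannot agree with $\{q<0\}$ on a half-space $U\times\mathbb C^2$ on which $y$ has constant sign. The three-dimensional Clifford cone has $|A|^2=2/r^2$, while its Hardy constant is $1/4$. So some nonnegative function, compactly supported away from the vertex, has negative second variation. Its product with a slowly varying cutoff supported in $U$ has negative second variation on $\{q=0\}$. The corresponding deformation into $\{yq>0\}$ is admissible and decreases perimeter. This proves the claim.

Hence $p\in Z$ and $F=\{y>0\}$.

*Case 2: $p\in\Gamma\setminus Z$.* After scaling, $y$ and $q$ are orthonormal linear coordinates on the tangent space. Let $J=q\partial_y-y\partial_q$. Let $\vartheta(q,y)$ be homogeneous of degree zero, smooth away from the origin, and equal to a branch of the polar angle on each of the two quadrants $\{yq\ge0\}$.

The field $\eta\vartheta J$ is Lipschitz, and it is smooth outside a closed $\mu$-null set. So stationarity applies to it. Since $J$ is a Killing field orthogonal to $x$, we obtain
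$$\int\eta\,\frac{|J^\top|^2}{y^2+q^2}\,d\mu=0 .$$
Thus $\nu$ is parallel to $J$ almost everywhere. Hence $F$ is the product of $\mathbb R^{n-1}$ with a finite union of planar sectors.

Each of the two closed quadrants contains a boundary ray, by admissibility. Neither contains two, since otherwise cutting a corner inside that quadrant would decrease perimeter. So there are exactly two rays, and by stationarity they are opposite.

In both cases $F$ is a half-space. Allard's theorem gives regularity at $p$. ∎

On the regular part $\Sigma_{\rm reg}$ define
$$\phi_1=-\langle\partial_{r_1},\nu\rangle,\qquad\phi_2=\langle\partial_{r_2},\nu\rangle .$$
By rotational symmetry, $\phi_i$ extends continuously by zero to the regular points where $r_i=0$.

**Lemma 9.** *The hypersurface $\Sigma$ is smooth, and $\phi_i>0$ wherever $r_i>0$.*

*Proof.* By Lemmas 4 and 8, $E$ minimizes perimeter near each singular point. So the singular set has dimension at most $n-7$. We treat $\phi_2$; the argument for $\phi_1$ is the same.

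*Step 1: $\phi_2\ge0$.* Write $x_2=r_2e^{i\theta}$, and let $e$ be the parallel field $\partial/\partial\operatorname{Re}x_2$. Then $u=\langle e,\nu\rangle=\phi_2\cos\theta$ satisfies $\Delta u+|A|^2u=0$. Where $r_2>0$, the hypersurface is a warped product whose fibres are circles of radius $r_2$. Therefore
$$\Delta\phi_2+|A|^2\phi_2=\phi_2/r_2^2. \tag{7}$$

At a regular point on a wall and outside $Z$, admissibility forces $\nu=a\nabla q-b\nabla y$ with $a,b\ge0$. Here a term is omitted if the point is not on the corresponding wall. So $\phi_2\ge0$ at such points.

At regular points with $r>R$, Lemma 7 gives $|q|\le1$, hence $r_2\ge r/2$. It then gives $\phi_2\ge\frac12-\frac1{10}>0$. Thus the function $\psi=\max(-\phi_2,0)$ vanishes outside $\{yq>0,\ r_2>0,\ r\le R\}$.

Let $\eta$ be Lipschitz with compact support in $\Sigma_{\rm reg}$, and put $f=(\psi-\delta)_+$ for $\delta>0$. Then $f\eta$ has compact support in $\{yq>0\}$, where there is no constraint. So $\int|A|^2f^2\eta^2\le\int|\nabla(f\eta)|^2$. Integrating by parts and using (7),
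$$\int\frac{f\psi\,\eta^2}{r_2^2}\le\int f^2|\nabla\eta|^2+\delta\int|A|^2f\eta^2 .$$
Letting $\delta\to0$ gives
$$R^{-2}\int\psi^2\eta^2\le\int\psi^2|\nabla\eta|^2 .$$
The function $\psi$ is bounded, the singular set has zero 2-capacity, and $\Sigma$ has polynomial volume growth by (F1). By approximation we may therefore take $\eta=\exp(-\operatorname{dist}_N(o,\cdot)/(2R))$ for a fixed point $o$. This forces $\psi\equiv0$.

*Step 2: strict positivity.* On $\Sigma_{\rm reg}\cap\{\operatorname{Re}x_2>0\}$, the function $u$ is nonnegative and superharmonic. Suppose it vanishes somewhere in this set. By the maximum principle and analyticity, it vanishes on a whole component $\Sigma'$ of $\Sigma_{\rm reg}$. So $e$ is tangent to $\Sigma'$.

The lines parallel to $e$ that meet the singular set form an $\mathcal H^n$-null set. So some line parallel to $e$ meets $\Sigma'$ and misses the singular set. This line lies entirely in $\Sigma'$. Far along it we have $r>R$ and $\operatorname{Re}x_2>0$, so $u>0$ there. This is a contradiction.

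*Step 3: regularity.* Suppose $p$ is a singular point with $r_2(p)>0$. After a rotation, $\operatorname{Re}x_2(p)>0$. We use the Harnack inequality of Bombieri and Giusti [BG, Theorem 6] in the following form (see also [Si]). A bounded positive superharmonic function on the regular part of a perimeter-minimizing boundary in a Euclidean ball has a positive lower bound near each point of that boundary.

Hence $\langle e,\nu\rangle\ge c>0$ near $p$. So $\Sigma$ is a Lipschitz minimal graph near $p$ [Gi, Theorem 4.8], and is therefore smooth there. This is a contradiction.

The same argument with $\phi_1$ excludes singular points with $r_1>0$. Points with $r=0$ are regular by Lemma 8. ∎

## 6. Proof of Theorem B

**Lemma 10.** *For small $\varepsilon$, the set $\Sigma_\varepsilon$ is a smooth embedded minimal hypersurface, and $\langle Q,\nu\rangle>0$ on $\Sigma_\varepsilon\setminus Z$.*

*Proof.* Suppose the assertion fails at points $p_j\in\Sigma_{\varepsilon_j}$, with $\varepsilon_j\to0$. By Lemma 7, the blow-up is of type III. By Lemma 9 and (F2), the convergence is smooth. So for large $j$ the point $p_j$ is regular, lies outside $Z$, and satisfies $\langle Q,\nu\rangle\le0$.

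On the limit $\Sigma$, formula (5) gives $\langle Q,\nu\rangle=r_1\phi_1+r_2\phi_2$, which is positive outside $Z$. Hence $p_j\to p\in Z$.

Choose coordinates $(y,x')$ on $N'$ near $p$. By the proof of Lemma 8 and smooth convergence, near $p$ we have
$$E_{\varepsilon_j}=\{y>w_j(x',x_1,x_2)\},\qquad E=\{y>w(x',x_1,x_2)\},$$
with $w_j\to w$ smoothly. These functions are $T^2$-invariant. They vanish at $r=0$, because all the boundaries contain $Z$. So
$$w=a_2(x')r_2^2-a_1(x')r_1^2+O(r^4),$$
and similarly for $w_j$, with coefficients $a_{i,j}\to a_i$.

The Jacobi field $u$ of Lemma 9 is a positive multiple of $\partial w/\partial\operatorname{Re}x_2$. It is positive where $\operatorname{Re}x_2>0$ and zero where $\operatorname{Re}x_2=0$. Hopf's boundary lemma gives $a_2>0$. Likewise $a_1>0$. Thus, in a fixed neighbourhood of $p$ and for large $j$,
$$Qw_j=2a_{2,j}r_2^2+2a_{1,j}r_1^2+O(r^4)>0\qquad\text{when }r>0 .$$
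Since $\langle Q,\nu\rangle$ is a positive multiple of $Qw_j$, this contradicts the choice of $p_j$. ∎

Fix such an $\varepsilon$, and write $\Sigma=\Sigma_\varepsilon$. Take $E=E_\varepsilon$ to be open. We identify $\Sigma$ by means of a gradient flow.

Since $Q$ vanishes on $Y$, Lemma 10 gives $\Sigma\cap Y=Z$. At a point of $Z$, the tangent cone of $\Gamma\subset\Sigma$ spans $\ker dy$. So $T\Sigma=\ker dy$ there, and by admissibility $-\nabla^0y$ points strictly out of $E$. This remains true on a neighbourhood of $Z$ in $\Sigma$. Outside that neighbourhood, $\langle Q,\nu\rangle$ has a positive lower bound. Hence, for small $\delta>0$, the round gradient of
$$f_\delta=h-\delta y$$
points strictly out of $E$ along all of $\Sigma$.

For any $\delta>0$, the critical points of $f_\delta$ solve
$$(-\delta i,-2z_1,2z_2,0,\dots,0)=\lambda z,\qquad\lambda\in\mathbb R .$$
There are three possibilities.

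- If $z_1\ne0$, then $z_2=0$ and $y=\delta/2$. The point lies in $\{y>0>q\}\subset E$, and $f_\delta<0$ there.
- If $z_2\ne0$, then $z_1=0$ and $y=-\delta/2$. The point lies outside $\overline E$, and $f_\delta>0$ there.
- Otherwise $z=(\pm i,0,\dots,0)$ and $f_\delta=\mp\delta$. These two points lie in $Y\setminus Z$, so they are not on $\Sigma$. By admissibility, the point with $y=1$ lies in $E$, and the point with $y=-1$ lies outside $\overline E$.

In particular, $0$ is a regular value of $ch-y$ for every $c\ge0$. So $\{f_\delta=0\}$ is diffeomorphic to the equator $\{y=0\}$. Moreover, critical points with $f_\delta<0$ lie in $E$, and those with $f_\delta>0$ lie outside $\overline E$.

Now take $\delta$ small and consider a trajectory of $\nabla^0f_\delta$. It meets each of $\Sigma$ and $\{f_\delta=0\}$ at most once, and transversally. Its backward and forward limit sets consist of critical points, and $f_\delta$ is constant on each of them. It therefore meets either hypersurface exactly when its backward limit value is negative and its forward limit value is positive.

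So the flow defines a diffeomorphism from $\Sigma$ onto $\{f_\delta=0\}\cong S^n$. The volume bound is that of Lemma 5.

Finally, given $v>0$, choose $\varepsilon$ so small that $\Sigma_\varepsilon$ has volume less than $v$ in the metric $4g_\varepsilon$. Then enlarge the metric by a constant factor until this volume equals $v$. The hypersurface stays minimal, and the bounds $0<K\le1$ are preserved. ∎
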